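# Cusp Formation in the Magnetization Process of the S=1/2 Zig-Zag Ladder: Scaling Limit and Exact Saturation Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous results for the zero-temperature $M$–$H$ curve of the $S=1/2$ zig-zag ladder near saturation. Around $J=1/4$, where the middle-field cusp is born, the curve has a scaling limit, given by a gas with quartic dispersion and clamped contact conditions. This gas is not a free-Fermi gas: at $J=1/4$ its amplitude is between 1.6 and 3.2 times the free-fermion value. For every $J>1/4$ we prove that the factor $C_{\rm TL}$ of Okunishi, Hieida and Akutsu equals 4, and we obtain the next term of the energy in closed form from an XXZ chain. That term places the end of the two-component regime at saturation at $J_c=1.116\ldots$

---

Frustrated spin chains undergo a variety of field-induced transitions, which appear as singularities of the magnetization curve. The standard example is the zig-zag ladder

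$$\mathcal H=\sum_l[\vec S_l\cdot\vec S_{l+1}+J\,\vec S_l\cdot\vec S_{l+2}]-H\sum_lS^z_l .$$

Okunishi, Hieida and Akutsu [1] found numerically that a cusp appears for $J>1/4$, where the magnon band has two minima ("valleys"). They also argued that the gas near the saturation field $H_s$ changes character at this point. For $J>1/4$ the amplitude of $H_s-H$ exceeded that of two free Fermi seas by a factor $C_{\rm TL}\approx4$. At $J=1/4$, where $H_s-H\simeq\tilde\alpha(1/2-M)^4$ [2], they fitted $\tilde\alpha=14$–$17$ and identified it with the free-fermion value $\pi^4/8\approx12.2$.

The phase diagram has since been mapped numerically [3]. Kolezhuk *et al.* [4] solved the two-magnon problem and explained the leading amplitude by a single Fermi sea. Stolpp *et al.* [5] treated the next order by ladder summation and mean-field decoupling, and placed the transition from the two-component liquid to the chiral phase at $J\simeq1.264$. These many-body treatments come without error bounds.

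In this Letter we determine the saturation behavior for all $J\ge1/4$ with proofs. Put $\rho=1/2-M$. Let $e(\rho)$ be the ground-state energy per site at $H=H_s=1+2J+1/(8J)$, measured from the saturated state. It is convex and nondecreasing, and $H_s-H=e'(\rho)$. Write

$$c=\cos Q=\frac1{4J},\qquad s=\sin Q,\qquad \sigma=2Js^2,\qquad \tau=\tan\frac Q2 ,\qquad 0\le Q<\frac\pi2 .$$

Let $\mathcal F(\lambda,g)$ be the ground-state energy per length, at density $\lambda$, of the form $\sum_j\|(\partial_j^2+g^2)\Psi\|^2$ on smooth functions compactly supported in $\{0<x_1<\dots<x_N<L\}$. Such functions are *clamped*: both $\Psi$ and its gradient vanish at contact.

**(A)** *If $\rho\to0$ and $Q/\rho\to g\in[0,\infty)$, then $e(\rho)/\rho^5\to\mathcal F(1,g)/8$. At $J=1/4$ the amplitude $\tilde\alpha$ exists, and*

$$19.5<\frac{5k_0^4}{128}\le\tilde\alpha\le\frac{2\pi^4}5<39, \tag{1}$$

*where $k_0=4.730\ldots$ is the first positive root of $\cos k\cosh k=1$.*

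**(B)** *For fixed $J>1/4$,*

$$e(\rho)=\frac{\sigma\pi^2}3\rho^3\,[1+2a(J)\rho+o(\rho)]. \tag{2}$$

*Here $a(J)$ is the ground-state energy per bond of the XXZ chain with bond operator*

$$A=1-\frac{\tau^2}2+\frac b2\left[\sigma^x\sigma^x+\sigma^y\sigma^y+\Delta(\sigma^z\sigma^z+1)\right], \tag{3}$$

$$w=\sqrt{1+\frac{4\tau^6}{(1-\tau^2)^2}},\qquad b=\frac{(1-\tau^2)w}{4\tau},\qquad \Delta=\frac{1+4\tau-\tau^2-6\tau^3-2\tau w^2}{(1+2\tau+3\tau^2)\,w}. \tag{4}$$

Effective spin chains for impenetrable particles are familiar from the Hubbard model and cold atoms [6]. Rigorous results for continuum gases with quadratic dispersion are due to Agerskov, Reuvers and Solovej [7]. Our trial state, and our use of Dyson's idea [8] of trading kinetic energy for a soft potential, are modeled on that work. Here the "spin" is the valley index of a scalar wavefunction, and the hopping is frustrated.

We begin with the magnon picture. Rotate every second spin by $\pi$ about the $z$ axis. An $N$-magnon state is a function $\psi$ on $W=\{x_1<\dots<x_N\}$, extended by zero to $\mathbb Z^N$. Let $T_j$ shift $x_j$, and put $r_i=x_{i+1}-x_i$ and $D_j=T_j+T_j^{-1}-2c$. In units of $J/2$ the energy is

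$$\mathcal E(\psi)=\sum_j\|1_WD_j\psi\|^2+\sum_i\langle\psi,v_i\psi\rangle+2\sum_i\|1_{r_i=r_{i+1}=1}\psi\|^2,$$

$$\langle\psi,v_i\psi\rangle=\|1_{r_i=1}(1+T_iT_{i+1})\psi\|^2+8c\|1_{r_i=1}\psi\|^2+2\|1_{r_i=2}\psi\|^2 .$$

The first term of $v_i$ contains the jump over a neighbor and the part of $\sum_j\|D_j\psi\|^2$ outside $W$. Every term is nonnegative.

Let $\mathcal E(N,L)$ be the minimum over normalized states on the sites $1,\dots,L-1$. We use three elementary bounds:

$$\tfrac2J\,e\big(\tfrac N{L+1}\big)\le\frac{\mathcal E(N,L)}{L+1}, \tag{5}$$

$$\mathcal E(N,L)\ge\mu N-PL\ \text{ for all }L\quad\Longrightarrow\quad \tfrac2Je(\rho)\ge\rho\,\frac{\mu N-2(1-8c)_+}{N+1}-P, \tag{6}$$

$$\mathcal E(\psi)\ge\min(1,4c)\sum_{1<j<N}\langle\mathcal E(1,x_{j+1}-x_{j-1})\rangle . \tag{7}$$

For (5), place boxes side by side. For (6), condition on every $(N+1)$th magnon, drop its kinetic term, and keep only the $8c$ part of its interactions. For (7), condition on all magnons but one, and share each $8c$ term between its two magnons.

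Let us prove (A). Products of clamped functions on adjacent boxes are clamped. The continuum energy is therefore subadditive, so $\mathcal F$ exists, is convex in $\lambda$, and bounds the energy per length of every box from below. Sampling a fixed smooth $\Psi$ with mesh $\rho$ and using (5) gives $\limsup 8e/\rho^5\le\mathcal F(1,g)$.

For the converse, fix $N$ and a supporting line $\mu\lambda-P$ of $\mathcal F(\lambda,g)$ at $\lambda=1$. Extend $\psi$ to $\Psi$ on $\mathbb R^N$ by convolution with the quadratic B-spline in each variable. After the shifts $x_j\to x_j+2j$, this is an $H^2_0$ function on the ordered region of a box of length $L+2N$.

Put $\hat k^2=2-2\cos k$. In one variable, $\|\Psi\|^2$, $\|\Psi'\|^2$ and $\|\Psi''\|^2$ have the Fourier multipliers

$$\frac{33+26\cos k+\cos2k}{60}\le1,\qquad \hat k^2-\frac{\hat k^4}6,\qquad \hat k^4 .$$

Hence $\sum_j\|(\partial_j^2+g^2\rho^2)\Psi\|^2\le(1+o(1))\mathcal E(\psi)+o(\rho^4)$. If $\mathcal E(\psi)\le\rho^3$, then also $\|\Psi\|\to1$. Thus, uniformly in $L$,

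$$\mathcal E(N,L)\ge\rho^4[\mu N-P\rho L-o(1)],$$

and this is trivial if $\mathcal E>\rho^3$. Applying (6) and letting $N\to\infty$ proves the limit.

By convexity, derivatives converge too. Thus $\tilde\alpha=5\mathcal F(1,0)/8$, and the $M$–$H$ curves near $J=1/4$ collapse:

$$(H_s-H)/Q^4\to\tfrac18\,\partial_\lambda\mathcal F(\lambda,1),\qquad\lambda=\rho/Q, \tag{8}$$

wherever the derivative exists.

At $J=1/4$, the same spline compares $\mathcal E(1,u)$ with the lowest eigenvalue $k_0^4/u^4$ of a clamped beam. For every $\varepsilon>0$ it gives $\mathcal E(1,u)\ge(1-\varepsilon)k_0^4/(u+u_0)^4$ for all $u$, with a suitable $u_0$. The mean of $x_{j+1}-x_{j-1}$ is at most $2/\rho$. So (7) and Jensen's inequality give $\mathcal F(1,0)\ge k_0^4/16$.

For the upper bound, take the Sutherland–Haldane–Shastry state $\prod_{j<k}\sin^2[\pi(x_j-x_k)/L]$ on a ring [9]. It is a trigonometric polynomial of degree below $L/2$ in each variable, so its lattice and continuum correlations coincide. By Sutherland's results, its momentum distribution with respect to $dk/2\pi$ is $\frac12\ln(2\pi\rho/|k|)$ on $|k|<2\pi\rho$, and its pair density at distance $r$ is $O(\rho^6r^4)$. The fourth moment gives $\mathcal F(1,0)\le16\pi^4/25$. This proves (1), which excludes both the free-fermion amplitude and the fitted range of [1].

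Let us next fix $J>1/4$ and consider two magnons, with Hamiltonian $h$ in the same units. Take $e^{iK(x_1+x_2)/2}F(r)$, where $F$ solves the free zero-energy equation on all of $\mathbb Z$. Its restriction to $r\ge1$ is annihilated by $h$ if

$$F(2)=F(0)\cos K,\qquad[F(1)-F(-1)]\cos K+4c\,[F(0)\cos\tfrac K2+F(1)]=0 .$$

For $K=0$, substitution verifies the solution

$$F=(r-1+\zeta)e^{iQr}+\bar\zeta e^{-iQ(r-2)},\qquad\zeta=\tfrac12(\tau^2+i\cot Q),$$

and its complex conjugate. Note that $|\zeta|=b$.

For $K=\pm2Q$, take $F=r-a_\parallel+\beta z^{r-1}$ with $z=(c-s)/(c+s)$; the case $z=0$ follows by continuity. The conditions become

$$s^2a_\parallel+\frac{s(1+c^2+cs)}{c+s}\beta=1,\qquad 2c(1+c)a_\parallel-2c(1+c+s)\beta=2c^2+2c-1 .$$

They give $a_\parallel=1-\tau^2/2+b\Delta$. This length vanishes at $1/J\approx0.614$, in agreement with [4].

For a vector $\xi$ with valley indices $\nu_j=\pm1$, write $[\![\xi]\!]=\sum_\nu e^{iQ\nu\cdot x}\xi_\nu$. We have found, for every $\xi\in\mathbb C^4$, a solution

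$$\varphi_\xi=[\![(r-\mathbf a)\xi]\!]+\text{exponentially decaying terms}.$$

The matrix $\mathbf a$ is not Hermitian. Its Hermitian part is

$$A=\mathbf a+\tfrac i4(\nu_2-\nu_1)\cot Q. \tag{9}$$

Up to rotations about the $z$ axis, which do not change the energy per bond, this is (3).

To define the valley state of a general $\psi$, let $(\mathcal Uu)_\nu=e^{-i\nu Qx}\Pi_\nu u$, where $\Pi_\nu$ projects on momenta of sign $\nu$. This is an isometry. Write $\langle A_i\rangle$ for the expectation in $\mathcal U^{\otimes N}\psi$ of $A$ acting on the magnons $i,i+1$.

We now prove the lower bound in (2). Take $N/L=\rho$ with $N$ of order $\rho^{-4}$, and put $n=N\rho^3$. We claim that every normalized $\psi$ obeys

$$\mathcal E(\psi)\ge\frac{4s^2\pi^2}3\Big[N\rho^2+2\rho^3\sum_i\langle A_i\rangle\Big]-o(n). \tag{10}$$

We may assume $\mathcal E(\psi)\le\frac43s^2\pi^2N\rho^2+Cn$.

Set $\ell=\rho^{-1/20}$ and $R=\ell^5$. Fix a smooth nonincreasing $\eta_0$, equal to 1 up to 1 and to 0 beyond 2, and put $\eta(r)=\eta_0(r/R)$. Constants may depend on $J$, and $\lesssim$ and $\tilde O$ ignore powers of $\ln N$. In pointwise estimates, moduli are summed over a bounded number of neighboring configurations; our weights change by bounded factors under such shifts. The proof has five steps.

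*(i) Extracting the Fermi energy.* Place $y_j=x_j+j\ell$ on a circle of length $\Lambda=L+N\ell$. Its gaps are $d_i=r_i+\ell$ and a closing gap $d_N\ge\ell$. The function $f=\prod_{j<k}\sin[\pi(y_k-y_j)/\Lambda]$ satisfies

$$-\nabla^2f=E_0f,\qquad E_0=\frac{\pi^2N(N^2-1)}{3\Lambda^2}.$$

Put $X_j=\partial_j\ln f$, $U_j=\partial_j^2f/f$ and $\omega_j=\sum_{k\ne j}\operatorname{dist}(y_j,y_k)^{-1}\lesssim1/\ell$. Then $\partial_j^mX_j=O(\omega_j^{m+1})$. Jensen's inequality on each arc gives $\omega_j\le C\sum_k[(1+|k-j|)d_k]^{-1}$, with cyclic index distance. Therefore

$$\sum_j\langle\omega_j^4\rangle\lesssim\mathcal V:=\sum_i\langle d_i^{-4}\rangle .$$

Let $B=T-T^{-1}$, and let $\circ$ denote half the anticommutator. Define

$$\mathbf D_j=D_j-X_j\circ B_j+2cU_j .$$

Modulo finite-range operators with coefficients $O(\omega^4)$, Taylor expansion gives $[D,X\circ B]=X'\circ B^2$ and $(X\circ B)^2=X^2\circ B^2$. Since $U=X'+X^2$ and $B^2=D^2+4cD-4s^2$,

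$$D_j^2=\mathbf D_j^\dagger\mathbf D_j-4s^2U_j+D_jU_jD_j+O(\omega_j^4). \tag{11}$$

Outside $W$, $|\mathbf D_j\psi|^2$ and $|D_j\psi|^2$ agree up to a relative error $O(\ln N/\ell)$, which $v$ absorbs. With $\varepsilon_0=C\ln N/\ell$ we get

$$\mathcal E\ge4s^2E_0+\mathcal T-\tilde O(\mathcal T/\ell^2+\mathcal V),\qquad\mathcal T=\sum_j\|1_W\mathbf D_j\psi\|^2+(1-\varepsilon_0)\sum_i\langle v_i\rangle . \tag{12}$$

Also $\sum_j\|\mathbf D_j\psi\|^2\le C\mathcal T$.

We need a local version of $\mathcal U$, namely $G_\nu=e^{-i\nu Qx}m_\nu$ with $m_\nu=[(T-e^{-i\nu Q})/2is]^2$. One has

$$(T-1)G_\nu=e^{-i\nu Qx}\tilde m_\nu D,\qquad \tilde m_\nu=e^{-i\nu Q}\,T\,(T-e^{-i\nu Q})/(2is)^2 .$$

Both $\tilde m_\nu B-m_\nu$ and $1-G^\dagger G$ vanish at $T=e^{\pm iQ}$, so both are divisible by $D$. Using $D=\mathbf D+XB+O(\omega^2)$, we obtain

$$(T_j-1-X_j)\,G_j\psi=O(|\mathbf D_j\psi|+\omega_j^2|\psi|). \tag{13}$$

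This remains true if $G$ is also applied to a bounded number of other coordinates. Comparing symbols gives $\|(\mathcal U-G)u\|\le C\|Du\|$. Put $\Phi_i=G_iG_{i+1}\psi$ and $\hat A=A+\ell>0$.

*(ii) Every gap carries the same pressure.* Define $K_i=\sum_j(1_{j>i}-y_j/\Lambda)X_j$. The Laplacian commutes with translations and scales under dilations, so

$$\nabla\cdot(f^2\nabla K_i)=pf^2,\qquad p=2E_0/\Lambda . \tag{14}$$

Cut the circle at gap $i$ and call the resulting linear positions $z_j$. Then

$$K_i=\sum_{j<k}\Omega(z_j-z_k),\qquad \Omega(z)=-\frac{\pi z}{\Lambda^2}\cot\frac{\pi z}\Lambda .$$

The function $\Omega$ is even and convex on $(-\Lambda,\Lambda)$, and $\Omega'(\Lambda-d)=d^{-2}+O(\Lambda^{-2})$. With $\Gamma_i=\sum_{k\ne i}(|k-i|d_k)^{-1}$, it follows that

$$\nabla d_k\cdot\nabla K_i\ge0\quad(k\ne i),\qquad \frac2{d_i^2}-\frac C{\Lambda^2}\le-\nabla d_i\cdot\nabla K_i\le\frac2{d_i^2}+C\Gamma_i^2 . \tag{15}$$

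Let $F_i$ satisfy $|\partial_j^mF_i|\le C\omega_j^m\,d_i/(d_i+t)$ for $m\le2$, and put $Z_{ij}=F_i\,\partial_jK_i$. Then $|\partial_j^mZ_{ij}|\le C\omega_j^mw_{ij}$, where

$$w_{ij}=\frac{d_i}{d_i+t}\sum_{k\ne j}(\text{length of the arc from }y_j\text{ to }y_k\text{ through gap }i)^{-2}.$$

Consider an arc of $m$ gaps with mean $\bar d$. By Jensen's inequality, used twice, its contribution to $\sum_iw_{ij}$ is at most

$$\frac1{m\bar d(\bar d+t)}\le\frac1{m^2}\sum_{i\in\rm arc}\frac1{d_i(d_i+t)} .$$

Young's inequality then gives

$$\sum_j\Big\langle\Big(\sum_iw_{ij}\Big)^2\Big\rangle\lesssim\mathcal W_t:=\sum_i\langle d_i^{-2}(d_i+t)^{-2}\rangle .$$

By (14), $pF_i+\nabla F_i\cdot\nabla K_i=\sum_j(\partial_j+2X_j)Z_{ij}$. In the expectation of the $j$th term, insert $G_j$ if it is not already present, sum by parts in $x_j$, and use (13). The terms in $X_j$ cancel, and every remainder is bounded by $Cw_{ij}(|\mathbf D_j\psi|+\omega_j^2|\psi|)|\psi|$. The Cauchy–Schwarz inequality yields

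$$\Big|\sum_i\langle\Phi_i,(pF_i+\nabla F_i\cdot\nabla K_i)\hat A\,\Phi_i\rangle\Big|\lesssim\|\hat A\|\,\mathcal W_t^{1/2}(\mathcal T+\mathcal V)^{1/2}. \tag{16}$$

The same holds with $\Phi_i,\hat A$ replaced by $\psi,1$.

*(iii) A priori bounds.* Use that scalar version with $F_i=d_i/(d_i+t)$. By (15),

$$t\,\mathcal W_t\lesssim n+\mathcal W_t^{1/2}(\mathcal T+\mathcal V)^{1/2}.$$

Since $\mathcal V\le4\mathcal W_\ell$, this gives $\mathcal V\lesssim n/\ell+\mathcal T/\ell^2$. Insert this in (12) and use the assumed bound on $\mathcal E$. We find

$$\mathcal T\le Cn\ell,\qquad\mathcal V\lesssim n/\ell,\qquad\mathcal W_R\lesssim n/R . \tag{17}$$

*(iv) Isolated collisions.* Let $\theta_i=\eta_0(R^2\Gamma_i)$. Regard $u=\theta_i\psi$ as a function of $x=x_i$ and $r=r_i$, and label the two magnons $1,2$. Let $\mathbf D^0_j$ be $\mathbf D_j$ with $f$ replaced by $d=r+\ell$, and define

$$q(u)=\sum_{j=1,2}\sum_{r\ge1}\eta\,|\mathbf D^0_ju|^2+(1-\varepsilon_0)\langle u,vu\rangle .$$

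In this step, sums and norms run over $r\le3R$, over $x$, over the other coordinates and over $i<N$.

There $\mathbf D_j^0u=\theta_i\mathbf D_j\psi+O(R^{-2}|\psi|)$, and by (17) the squared norm of the error is $\tilde O(n/R)$. The functions $\theta_i\eta(r_i)$ for adjacent $i$ have disjoint supports. Hence $\mathcal T\ge q(u)-o(n)$.

Put $Y_j=\mathbf D_j^0\varphi_\xi$ for $r\ge1$, and $Y_j=0$ otherwise. Then $Y_j=O(\ell|\xi|/d)$. For $r\ge R/2$, up to $O(\ell|\xi|/d^2)$,

$$Y_1=d^{-1}[\![(-2is\nu_1(\ell+\mathbf a)-c)\xi]\!],\qquad Y_2=d^{-1}[\![(2is\nu_2(\ell+\mathbf a)-c)\xi]\!].$$

Now use $h\varphi_\xi=0$, Eq. (11) with $U=0$, and $[\mathbf D_j^{0\dagger},\eta]=(-1)^j\eta'B_j+O(R^{-2})$. The matrix (9) appears:

$$\sum_j\mathbf D_j^{0\dagger}\eta Y_j+(1-\varepsilon_0)v\varphi_\xi=8s^2\frac{|\eta'|}d[\![\hat A\xi]\!]+|\xi|\,O\Big(\frac1{d^3}+\varepsilon_01_{r\le2}+\frac\ell{R^3}\Big). \tag{18}$$

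Let $\Xi=G_1G_2u/d$. Choose $\xi=\xi(x)$ to be the mean of $\Xi$ over $r$ with weight $|\eta'|$, and write $\delta\xi$ for its difference in $x$. Equations (13) and (17) and the Poincaré inequality give

$$\|u/d\|^2\lesssim nR,\qquad\|\xi\|^2\lesssim n,\qquad\|\delta\xi\|^2\lesssim n\ell/R^3,\qquad\sum|\eta'||\Xi-\xi|^2\lesssim n\ell/R,$$

where the norms of $\xi$ and $\delta\xi$ contain no sum over $r$. Evaluate $Y_j$ and $\varphi=\varphi_\xi$ at $\xi(x)$. Completing squares gives

$$q(u)\ge2\,{\rm Re}\Big\langle u,\sum_j\mathbf D_j^{0\dagger}\eta Y_j+(1-\varepsilon_0)v\varphi\Big\rangle-\Big[\sum\eta|Y_j|^2+(1-\varepsilon_0)\langle\varphi,v\varphi\rangle\Big].$$

In the first term, the $x$ dependence of $\xi$ adds $O(\ell|\delta\xi|/d)$ to (18). Paired with $u$, the four errors contribute, in order,

$$\tilde O(n/\ell),\qquad \tilde O(n\ell^{-1/2}),\qquad \tilde O(n\ell/R),\qquad \tilde O(n\ell^{3/2}R^{-1/2}).$$

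Replacing $[\![\cdot]\!]$ by $(G_1G_2)^\dagger$ produces errors of the last two types. The first term is therefore $16s^2\langle\xi,\hat A\xi\rangle+o(n)$.

Up to $O(|\xi||\delta\xi|)$, the bracket is a sum of quadratic forms in $\xi(x)$ with entries $O(\ell)$. Entries between different total momenta oscillate as $e^{\pm2iQx}$ or $e^{\pm4iQx}$. Since $0<4Q<2\pi$, they sum by parts to $O(\ell\|\xi\|\|\delta\xi\|)$. Pairing (18) with $\varphi_\xi$ shows that the other entries form $8s^2\hat A+\tilde O(1/\ell)$. Altogether,

$$\mathcal T\ge8s^2\langle\xi,\hat A\xi\rangle-o(n)=8s^2\sum_i\langle\Phi_i,\theta_i^2\,|\eta'(r_i)|\,d_i^{-2}\hat A\,\Phi_i\rangle-o(n). \tag{19}$$

*(v) Conclusion.* Apply (16) with $t=R$, $F_i=\theta_i^2[1-\eta(r_i)]$ and $F_N=0$. Its right side is $\tilde O(n/\ell)$. The cutoff $\theta_i$ is independent of $d_i$ and nondecreasing in every other gap, so $\nabla\theta_i\cdot\nabla K_i\ge0$ by (15). With (15) and (19), this gives

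$$\mathcal T\ge4s^2p\sum_i\langle\Phi_i,F_i\hat A\,\Phi_i\rangle-o(n).$$

Replacing $F_i$ by 1 costs $\tilde O(p\ell R^2\sum_i\langle d_i^{-1}\rangle)$, which is $\tilde O(n\rho^{1/5})$ by Hölder's inequality and (17). Replacing $G$ by $\mathcal U$ costs $O(n\ell\rho)$. Finally, $E_0+pN\ell=\pi^2N\rho^2/3+o(n)$. So (12) gives (10).

To pass to the thermodynamic limit, fix $N=\lfloor\rho^{-4}\rfloor$ and use $\sum_i\langle A_i\rangle\ge Na-C$. With $\rho'=N/L$, the resulting bound $\frac43s^2\pi^2N\rho'^2(1+2a\rho')$ is convex in $L$ for small $\rho'$. Its tangent at $\rho'=\rho$ bounds $\mathcal E(N,L)$ from below, up to $o(n)$, whenever $\rho/C_1\le\rho'\le C_1\rho$.

For smaller $\rho'$ the tangent is negative. For larger $\rho'$, note that $\mathcal E(1,u)\ge1/(Cu^2)$, because the Green function $\sin(Qx)/s$ of $D$ is bounded. Then (7) gives $\mathcal E\ge N\rho'^2/C$, which exceeds the tangent if $C_1$ is large. Now (6) gives the lower bound in (2).

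Let us turn to the upper bound. We now take $N=\lfloor\rho^{-5/4}\rfloor$, $L=\lfloor N/\rho\rfloor-1$, $R=\rho^{-1/20}$, and again $n=N\rho^3$. Let $f$ be the Slater determinant of the orbitals

$$\mathbf u(x)=\big(\sqrt{2/L}\,\sin(\pi kx/L)\big)_{k\le N}.$$

With $\mathsf L_j=T_j+T_j^{-1}-2$, it obeys $-\sum_j\mathsf L_jf=E_Ff$, where $E_F=\pi^2N\rho^2/3+o(n)$.

Let $\chi$ be a ground state of the periodic chain $\sum_iA_i$ with definite momentum. Then $\langle\chi,A_i\chi\rangle=a+o(1)$, independently of $i$. Put $r_0=x_1$, $r_N=L-x_N$ and $\eta_k=\eta(r_k)$. The trial state is

$$\psi=f\,[\![\chi]\!]\prod_{k=0}^N(1-\eta_k)+\sum_{i=1}^{N-1}\eta_i\,\frac f{r_i}\,\varphi^{(i)}_\chi\prod_{k\ne i}(1-\eta_k).$$

Here $\varphi_\chi^{(i)}$ applies $\xi\mapsto\varphi_\xi$ to the spins $i,i+1$, and $[\![\cdot]\!]$ to the others.

We need two facts. First, the correlation functions of $f^2$ are Gram determinants of the vectors $\mathbf u(x)$, and $|\partial^m\mathbf u|^2\le C\rho^{2m+1}$. Subtract neighboring vectors and use Hadamard's inequality. The number $\mathcal N$ of gaps below $7R$ then satisfies

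$$\langle\mathcal N\rangle_f\le CN(\rho R)^3,\qquad\langle\mathcal N(\mathcal N-1)\rangle_f\le CN^2(\rho R)^6. \tag{20}$$

Second, the valley indices of well-separated magnons may be treated as orthonormal spin indices. To see this, note that $f$ is antisymmetric and contains only momenta $O(\rho)$. So $m$ lattice differences of $f$ have norm at most $(C\sqrt N\rho)^m\le R^{-m}$ on $W$. A difference of a cutoff costs $C/R$.

The interference terms are $e^{2iQ\,\mathbf m\cdot x}$ with $m_j\in\{0,\pm1\}$, and their coefficients are bounded matrix elements in $\chi$. Sum by parts $k$ times in each $x_j$ with $m_j\ne0$. The terms with $\mathbf m\neq0$ then total at most $C[(1+2(C/R)^k)^N-1]$. For large $k$ this is below any prescribed power of $\rho$.

Let $\mathbb H$ be the operator of the form $\mathcal E$, and put $\tilde\eta_k=\eta(r_k/3)$. We evaluate ${\rm Re}\langle\psi,(\mathbb H-4s^2E_F)\psi\rangle$ by inserting

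$$1=\prod_k(1-\tilde\eta_k)+\sum_i\tilde\eta_i\prod_{k\ne i}(1-\tilde\eta_k)+\text{rest}.$$

The rest is supported on $\mathcal N\ge2$. At most $1+\mathcal N$ terms of $\psi$ are nonzero at any point, and $\mathbb H$ has $O(N)$ bounded terms. By (20), the rest contributes $O(N^3(\rho R)^6)=o(n)$.

In the other pieces, $D_j^2$ acts on the envelope $f$ of a separated magnon as

$$-4s^2\mathsf L_j+(c^2-s^2)\mathsf L_j^2+2isc\,\nu_j\mathsf L_jB_j .$$

The last term is imaginary and drops out. The second contributes $O(N\rho^4)$ in total. The first cancels $4s^2E_F$, except for the terms $\mathsf L_jf$ of the magnons adjoining the short gap. By (20) and Cauchy–Schwarz, these total $O(n\rho^{1/2}R^{3/2})$. The two end gaps add $O(\rho^3R^3)$.

There remains the action of $h$ on the close pair, where $\psi=(f/r)\varphi^R$ with $\varphi^R=(1-\eta)r[\![\xi]\!]+\eta\varphi_\xi$. We replace $f/r$ by its contact value $f_i=\partial_{i+1}f|_{r_i=0}$. Since

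$$\mathbf u(x)\wedge\mathbf u(x+r)/r=\mathbf u\wedge\mathbf u'+O(R\rho^3),$$

this costs $O(n\rho R^4)$.

The function $h\varphi^R=8s^2\eta''[\![\mathbf a\xi]\!]+O(R^{-3})$ is supported in $R-2\le r\le2R+2$, and $\int r\eta''dr=1$. Hence

$$\sum_r{\rm Re}\,\overline{\varphi^R}\,h\varphi^R=8s^2\langle\xi,A\xi\rangle+O(1/R),$$

apart from bounded terms oscillating in $x$, which sum by parts to $O(n/R)$. The total weight is

$$\sum f_i^2\prod_{k\ne i}(1-\tilde\eta_k)=(1+o(1))\sum_x|\mathbf u\wedge\mathbf u'|^2=(1+o(1))\,\pi^2n/3 .$$

The same estimates give $\|\psi\|^2=1+o(1)$. Thus $\mathcal E(N,L)\le4s^2E_F+\frac83s^2\pi^2an+o(n)$, and (5) completes the proof of (B).

Let us draw the consequences. By convexity, $H_s-H=\sigma\pi^2\rho^2(1+o(1))$, so $C_{\rm TL}=4$ exactly. The second term of (2) is established for the energy, that is, for the integrated curve. It fixes $\gamma=8a/3$ in any expansion $H_s-H=\alpha\rho^2(1+\gamma\rho+\cdots)$, the form fitted in [1].

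From (4), $\Delta<1$, and $\Delta\to1$ as $J\to1/4$. The sign of $-(1+\Delta)$ is that of

$$2\tau w^2-(1+2\tau+3\tau^2)w-(1+4\tau-\tau^2-6\tau^3).$$

This polynomial is convex in $w$, and it is negative at $w=1$ and at $w=5/2$ for all $0<\tau<1$. When $w\ge5/2$ we have $\tau>3/4$, and both partial derivatives are positive. Since $w$ increases with $\tau$ to infinity, $\Delta=-1$ has exactly one solution:

$$\tau_c=0.796\ldots,\qquad J_c=\frac{1+\tau_c^2}{4(1-\tau_c^2)}=1.116\ldots$$

For $J\ge J_c$ the chain (3) is ferromagnetic, and $a=a_\parallel$. For $J<J_c$, put $\Delta=\cos\vartheta$. The ground-state energy of Yang and Yang [10] gives

$$a=a_\parallel-b\sin\vartheta\int_{-\infty}^\infty\frac{\sinh(\pi-\vartheta)x}{\sinh\pi x\,\cosh\vartheta x}\,dx .$$

Keeping $\sum_i\langle A_i\rangle$ in the argument that uses (6) shows that, in ground states, the mean of $\langle A_i\rangle$ tends to $a$ as $\rho\to0$. Let $P_{\rm opp}$ project on opposite valleys. Then $A-a_\parallel\ge-b(1+\Delta)P_{\rm opp}$. So the fraction of neighboring magnons in opposite valleys stays positive for $1/4<J<J_c$, and tends to zero for $J>J_c$.

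The value $J_c$ replaces the mean-field value 1.264 in the limit $\rho\to0$. The numerical phase boundary, quoted in [5] as about 1.3, comes from finite density, where higher orders also contribute.

The same term locates a cusp when a weak Dzyaloshinskii–Moriya coupling $\kappa\sum_l(\vec S_l\times\vec S_{l+1})^z$ is added, with $\kappa>0$ of order $\rho^3$. Up to an overall sign this coupling is $\kappa\sum_j\sin k_j$, and $\langle\sin k_j\rangle=s\langle\sigma_j^z\rangle+O(\|D_j\psi\|)$. Both bounds therefore hold with $a$ replaced by the energy of (3) in the field $h_v=3\kappa s/(2\pi^2\sigma\rho^3)$.

For $h_v\ge b(1+\Delta)$ the polarized state minimizes every bond. For smaller $h_v$, dilute spin flips lower the energy. So for $J<J_c$ the limiting $\rho^4$ term is non-analytic at

$$\rho_{\rm cusp}^3=\frac{3\kappa s}{2\pi^2\sigma\,b(1+\Delta)},$$

where the second valley starts to fill.

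To summarize, we have proved that the $M$–$H$ curve of the zig-zag ladder has the scaling limit (8) at the point of cusp formation, and that this limit is not a free-Fermi gas. For $J>1/4$ we have obtained two exact terms of the energy, and with them the coupling $J_c$ at which two-valley filling ends.

These results are asymptotic at saturation. They do not prove non-analyticity at a fixed density, or long-range chiral order; for those, the evidence remains numerical [1,3]. A natural next problem is to locate the cusp within the single function $\mathcal F(\lambda,1)$.
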